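\documentclass{amsart}

\usepackage{amsfonts, amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\Pc}{\mathcal{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\MM}{\mathbb{M}}

\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Mor}{Mor}

\title{A Short Construction of the Binding Groupoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $q$ be a type in a stable theory, and $\pi$ a definable map whose fibers on $q$ are stationary and internal to a family of partial types $\Pc$. Jimenez showed that the maps between fibers induced by automorphisms over $\Pc$ form a type-definable groupoid, acting definably on $q$. We give a short proof. A morphism is represented by a fundamental system of solutions together with its image, and two representatives are compared by evaluating one on the other. This removes generic points and defining schemes from the construction. The auxiliary results are proved as well, from definability of types and the elementary properties of independence.
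\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{intro}

\noindent
One of the main ways in which groups appear in stability theory is as automorphism groups of internal types. Let $\MM$ be a monster model of a stable theory $T$ with elimination of imaginaries, and $\Pc$ a family of partial types over a small set $A$. A stationary type $p$ over $D \supseteq A$ is \emph{$\Pc$-internal} if $a \in \dcl(B,c)$ for some set $B \supseteq D$, some $a \models p$ independent from $B$ over $D$, and some tuple $c$ of realizations of members of $\Pc$. The classical result, due to Zilber and in this generality to Hrushovski, is the following (see \cite[Theorem 7.4.8]{pillay}).

\begin{theorem}
\label{group}
Let $q \in S(A)$ be stationary and $\Pc$-internal. The permutations of $q(\MM)$ induced by automorphisms fixing $A$ and all realizations of $\Pc$ form a group which, together with its action, is isomorphic to an $A$-type-definable group acting $A$-definably on $q(\MM)$.
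\end{theorem}

This is the \emph{binding group} of $q$. Jimenez \cite{jimenez} extended the theorem to families of internal types. Let $q \in S(A)$, and let $\pi$ be an $A$-definable function defined on $q(\MM)$.

\begin{definition}
We call $q$ \emph{relatively $\Pc$-internal via $\pi$} if $\tp(a/A\pi(a))$ is stationary and $\Pc$-internal for every $a \models q$.
\end{definition}

For $d \models \pi(q)$, write $F_d = \{a \in q(\MM) : \pi(a) = d\}$ for the fiber over $d$. It is the set of realizations of $\tp(a/Ad)$, for any of its elements $a$. An automorphism $\sigma$ of $\MM$ fixing $A$ and all realizations of $\Pc$ restricts to a bijection $F_d \to F_{\sigma(d)}$. These bijections are the morphisms of a groupoid $\G$ with object set $\pi(q)(\MM)$, which acts on $q(\MM)$ by evaluation. The result we prove is \cite[Theorem 1.3]{jimenez}.

\begin{theorem}[Jimenez]
\label{main}
Suppose that $q$ is relatively $\Pc$-internal via $\pi$. Then $\G$ is isomorphic to an $A$-type-definable groupoid with the same objects, whose corresponding action on $q(\MM)$ is $A$-definable. More precisely, the objects and the morphisms form $A$-type-definable sets, and the domain, codomain, identity, inverse, composition and action maps are restrictions of $A$-definable functions to $A$-type-definable sets.
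\end{theorem}

The only earlier proof we know is the original one, which adapts the proof of Theorem \ref{group} in \cite{pillay}. (The subject is developed further in \cite{thesis} and \cite{jjp}.) We keep its representation of morphisms. Each fiber contains a \emph{fundamental system of solutions}, a finite tuple $e$ over which every point of the fiber is definable from realizations of $\Pc$. A morphism on that fiber is determined by the image $e'$ of $e$, and we denote it by $[e,e']$.

The problem is then to express equality of morphisms by a single formula. One cannot quantify over a fiber, because it is only type-definable. In \cite[Claim 3.5]{jimenez}, equality is tested at a generic point of the fiber. The test is turned into a formula by a defining scheme for the type of the fiber, and the scheme is then shown to work for all fibers at once. A second argument of the same kind deals with composition \cite[Claim 3.6]{jimenez}.

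Neither argument is needed. The second representative already supplies the finitely many points at which to test equality: if $e_1$ and $e_2$ lie in the same fiber, then
\[
[e_1,e_1'] = [e_2,e_2'] \quad \Longleftrightarrow \quad [e_1,e_1'] \text{ sends } e_2 \text{ to } e_2'.
\]
Evaluation is definable by compactness, so the right-hand side is a formula, the same for all fibers. Composition is the rule $[e',e''] \circ [e,e'] = [e,e'']$, so its graph is the image of a type-definable set under a definable map.

The proof in \cite{jimenez} also quotes three auxiliary results (Lemma 2.1 and Facts 2.5 and 2.6 there). We prove everything we need in their place, without canonical bases or Morley sequences. Theorem \ref{group} is not used, and comes out as a special case.

The individual tools are well known. Coding automorphisms by pairs of fundamental systems is classical, and Lemma \ref{system} below is essentially \cite[Lemma 7.4.2]{pillay}. The last step of its proof, which passes through an independent copy of the system, is the usual one. Its middle step uses stable embeddedness to move parameters into the internal set; compare the treatment of finite faithfulness by Haykazyan and Moosa \cite[Section 3]{hm}, and the hypotheses of Hart and Shami \cite{hs}. The first two steps of Lemma \ref{orbit} are the standard arguments about stably embedded sets, as in \cite[Appendix]{ch} and \cite[Lemma 10.1.5]{tz}. Its third step, where a tuple varies together with parameters controlling its type over $\Pc$, is borrowed from Hrushovski's construction of the liaison groupoid \cite[Proposition 2.5]{hrushovski}. That groupoid differs from $\G$, since it compares one internal set with its various copies in the base. For internal \emph{definable} sets, where quantifying over the set is allowed, explicit constructions of binding groups and liaison groupoids can also be found in \cite{kamensky}, \cite{hm} and, for totally transcendental theories, \cite{meretzky}.

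Section \ref{preliminaries} contains three lemmas, and Section \ref{construction} deduces Theorem \ref{main} from them.

We end with our conventions. The model $\MM$ is saturated, \emph{small} means of cardinality less than $|\MM|$, and $T$ and $A$ are small. We name the elements of $A$ and so assume $A = \emptyset$. From now on, \emph{definable} and \emph{type-definable} mean without parameters, and definable functions may be partial. We identify $\MM$ with $\MM^{eq}$ and treat finite tuples as elements when convenient. We write $u \equiv_B u'$ for $\tp(u/B) = \tp(u'/B)$. Let $P$ be the set of entries of realizations of members of $\Pc$. All we use about $P$ is that every automorphism of $\MM$ preserves it setwise. References to \cite{jimenez} follow the numbering of the arXiv version.

\bigskip
\section{Preliminaries}
\label{preliminaries}

\noindent
We use the invariance, symmetry, monotonicity and extension properties of independence, and the uniqueness of nonforking extensions of a stationary type. The only other input from stability theory is Shelah's theorem that types over arbitrary sets are definable (\cite[Chapter II, Section 2]{shelah}, \cite[Section 8.3]{tz}), in the following form.

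\begin{fact}
\label{def}
Let $S \subseteq \MM$ be any set, small or not, and $\varphi(x)$ a formula with parameters in $\MM$. There is a formula $\theta(x)$ with parameters in $S$ such that $\varphi$ and $\theta$ hold of the same tuples from $S$.
\end{fact}

By saturation, a projection of a type-definable set is type-definable, even when we project away a small infinite tuple of variables. In particular, so is the image of a type-definable set under a definable function. We need two more routine consequences of compactness.

\begin{lemma}
\label{compact}
\leavevmode
\begin{enumerate}
\item A function with type-definable graph is the restriction of a definable function.
\item If a formula $\varepsilon$ without parameters defines an equivalence relation on a type-definable set $Y$, there is a definable function $h$, defined on $Y$, such that $h(y) = h(y') \Leftrightarrow \varepsilon(y,y')$ for all $y,y' \in Y$.
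\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\Gamma(x,y)$ defines the graph, then $\Gamma(x,y) \cup \Gamma(x,y') \vdash y = y'$. The same holds for some finite conjunction of formulas of $\Gamma$, and this conjunction defines the required function.

(2) By compactness, $\varepsilon$ is an equivalence relation on some definable $Y_0 \supseteq Y$. Make the complement of $Y_0$ one more class, and let $h$ be the quotient map.
\end{proof}

The next lemma provides the set of representatives of morphisms.

\begin{lemma}
\label{orbit}
For every $r \in S(\emptyset)$, the set
\[
X_r = \{(e,\sigma(e)) : e \models r,\ \sigma \in \Aut(\MM/P)\}
\]
is type-definable.
\end{lemma}

\begin{proof}
\emph{Step 1. For every small tuple $u$ there is a small tuple $w$ from $P$ such that $u' \equiv_w u$ implies $u' \equiv_P u$.} For each formula $\varphi(x,z)$, Fact \ref{def} gives a formula $\theta_\varphi(z)$ over $P$ that agrees with $\varphi(u,z)$ on $P$. Let $w$ list the parameters of all the $\theta_\varphi$. If $u' \equiv_w u$, take an automorphism fixing $w$ and sending $u$ to $u'$. It preserves $P$ and each $\theta_\varphi$, so $\theta_\varphi(z)$ also agrees with $\varphi(u',z)$ on $P$. Hence $u' \equiv_P u$.

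\emph{Step 2. If $u \equiv_P u'$ are small tuples, some $\sigma \in \Aut(\MM/P)$ sends $u$ to $u'$.} Given $v \in \MM$, let $w$ be given by Step 1 for $uv$, and choose $v'$ with $u'v' \equiv_w uv$. Then $u'v' \equiv_P uv$. A back-and-forth along an enumeration of $\MM$ of length $|\MM|$ therefore extends $u \mapsto u'$ to an automorphism that preserves types over $P$, and so fixes $P$ pointwise.

\emph{Step 3.} Fix $e_0 \models r$, let $w_0$ be given by Step 1 for $e_0$, and put $s = \tp(e_0,w_0)$. We claim that
\[
(e,e') \in X_r \quad \Longleftrightarrow \quad \exists w \, \big( s(e,w) \wedge s(e',w) \big).
\]
If $e \models r$, there is $w$ with $s(e,w)$. It is a tuple from $P$, so $s(\sigma(e),w)$ holds for every $\sigma \in \Aut(\MM/P)$. Conversely, suppose $s(e,w)$ and $s(e',w)$. Then $e' \equiv_w e$, and $(e,w)$ is conjugate to $(e_0,w_0)$, so $e' \equiv_P e$. By Step 2, $(e,e') \in X_r$. Thus $X_r$ is a projection of a type-definable set.
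\end{proof}

From here on, $q$ is relatively $\Pc$-internal via $\pi$. The last lemma produces a fundamental system of solutions.

\begin{lemma}
\label{system}
Let $d \models \pi(q)$. There are a nonempty finite tuple $e$ from $F_d$, a definable function $f$, and a partial type $\Phi$ over $\emptyset$ whose realizations are finite tuples from $P$, such that $F_d \subseteq f(e,\Phi(\MM))$.
\end{lemma}

\begin{proof}
In this proof, independence is always over $d$. By internality and stationarity, there are a finite tuple $b$ and a definable function $g_0$ such that every $a \in F_d$ independent from $b$ equals $g_0(b,c)$ for some tuple $c$ from $P$.

We first replace $b$ by a tuple from the fiber. By Fact \ref{def}, the formula $x = g_0(b,z)$ is equivalent, for $x \in F_d$ and $z$ from $P$, to a formula $\theta(x,z)$ with parameters in $F_d \cup P$. Let $e = (e_1,\dots,e_m)$, with $m \geq 1$, be a tuple from $F_d$ that includes all the parameters of $\theta$ lying outside $P$. Choose $a \in F_d$ independent from $be$, and $c$ from $P$ with $a = g_0(b,c)$. Then $a$ is the only solution of $\theta(x,c)$ in $F_d$. As $d = \pi(e_1)$, every automorphism fixing $e$, $c$ and the parameters of $\theta$ preserves $F_d$, and hence fixes $a$. So $a = g(e,c')$ for some definable function $g$ and some finite tuple $c'$ from $P$. Put $\Psi = \tp(c')$. By stationarity,
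\begin{equation}
\label{generic}
a' \in g(e',\Psi(\MM)) \quad \text{whenever } e' \equiv_d e \text{ and } a' \in F_d \text{ is independent from } e',
\end{equation}
since in this situation $a'e' \equiv_d ae$.

Now let $a' \in F_d$ be arbitrary, and choose $e' \equiv_d e$ independent from $a'e$. Then $a'$ is independent from $e'$, and each $e'_i$ is an element of $F_d$ independent from $e$. By \eqref{generic}, there are $c_0,\dots,c_m \models \Psi$ with $a' = g(e',c_0)$ and $e'_i = g(e,c_i)$ for $1 \leq i \leq m$. So we may take $\Phi = \Psi(z_0) \cup \dots \cup \Psi(z_m)$ and
\[
f(y,z_0,\dots,z_m) = g\big((g(y,z_1),\dots,g(y,z_m)),z_0\big). \qedhere
\]
\end{proof}

\bigskip
\section{The construction of the groupoid}
\label{construction}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Lemma \ref{system} to one fiber. Let $f$ and $\Phi$ be the resulting function and partial type, and $r$ the type of the resulting tuple. The entries of any $e \models r$ have a common image under $\pi$, which we denote by $\pi(e)$. Conjugating by automorphisms, we see that every object of $\G$ is $\pi(e)$ for some $e \models r$, and that
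\begin{equation}
\label{cover}
F_{\pi(e)} \subseteq f(e,\Phi(\MM)) \quad \text{for all } e \models r.
\end{equation}
Let $X = X_r$, which is type-definable by Lemma \ref{orbit}. Suppose $(e,e') \in X$, and let $\sigma \in \Aut(\MM/P)$ send $e$ to $e'$. Since $\sigma$ fixes the realizations of $\Phi$,
\begin{equation}
\label{transport}
\sigma(f(e,c)) = f(e',c) \quad \text{whenever } c \models \Phi \text{ and } f(e,c) \text{ is defined}.
\end{equation}
By \eqref{cover}, the restriction of $\sigma$ to $F_{\pi(e)}$ therefore depends only on $(e,e')$. We denote this morphism by $[e,e']$. It is the unique morphism with domain $\pi(e)$ sending $e$ to $e'$. In particular, a morphism $\mu$ equals $[e,\mu(e)]$ for \emph{every} $e \models r$ such that $\pi(e)$ is the domain of $\mu$.

\begin{claim}
\label{action}
There is a definable function $\alpha$ such that $\alpha(e,e',a) = [e,e'](a)$ for all $(e,e') \in X$ and $a \in F_{\pi(e)}$.
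\end{claim}

\begin{proof}
By \eqref{cover} and \eqref{transport}, the graph of $(e,e',a) \mapsto [e,e'](a)$ is the set of $(e,e',a,a')$ such that
\[
(e,e') \in X, \quad a \in F_{\pi(e)}, \quad \exists c \, \big( \Phi(c) \wedge a = f(e,c) \wedge a' = f(e',c) \big).
\]
This set is type-definable, so Lemma \ref{compact}(1) applies.
\end{proof}

\begin{claim}
\label{code}
There is a definable function $h$, defined on $X$, such that two pairs in $X$ have the same image under $h$ if and only if they represent the same morphism.
\end{claim}

\begin{proof}
Let $(e_1,e_1'), (e_2,e_2') \in X$. As $[e_2,e_2']$ is the unique morphism with domain $\pi(e_2)$ sending $e_2$ to $e_2'$, we have
\[
[e_1,e_1'] = [e_2,e_2'] \quad \Longleftrightarrow \quad \pi(e_1) = \pi(e_2) \ \wedge \ \alpha(e_1,e_1',e_2) = e_2',
\]
where $\alpha(e_1,e_1',-)$ is applied to each of the finitely many entries of $e_2$. The right-hand side is a formula without parameters, so Lemma \ref{compact}(2) applies.
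\end{proof}

Thus $[e,e'] \mapsto h(e,e')$ is a bijection from $\Mor(\G)$ to the type-definable set $h(X)$. The objects already form the type-definable set $\pi(q)(\MM)$. Under this bijection, the structure maps and the action are given by
\[
\begin{array}{lrcl}
\text{domain:} & h(e,e') & \mapsto & \pi(e), \\[2pt]
\text{codomain:} & h(e,e') & \mapsto & \pi(e'), \\[2pt]
\text{identity:} & \pi(e) & \mapsto & h(e,e), \\[2pt]
\text{inverse:} & h(e,e') & \mapsto & h(e',e), \\[2pt]
\text{composition:} & \big(h(e',e''),\,h(e,e')\big) & \mapsto & h(e,e''), \\[2pt]
\text{action:} & \big(h(e,e'),\,a\big) & \mapsto & \alpha(e,e',a),
\end{array}
\]
where $(e,e'), (e',e'') \in X$ and $a \in F_{\pi(e)}$. Each line describes the whole graph of the map. For composition, this is because any composable pair $(\nu,\mu)$ has the displayed form: choose $e \models r$ over the domain of $\mu$, and put $e' = \mu(e)$ and $e'' = \nu(e')$.

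Each of the six graphs is therefore the image of a type-definable set under a definable function, and so is type-definable, as is its domain. By Lemma \ref{compact}(1), all six maps are restrictions of definable functions.
\end{proof}

\begin{rmk}
If $q$ is stationary and $\Pc$-internal, we may take $\pi$ to be constant. Then $\G$ has one object, and we recover Theorem \ref{group}.
\end{rmk}

\begin{rmk}
In \cite{jimenez} the set $A$ is algebraically closed; this was not needed above. Moreover, stability enters the present section only through Lemmas \ref{orbit} and \ref{system}. The construction is thus valid in any theory with elimination of imaginaries, for any $q$, $\pi$ and $\Pc$ satisfying the conclusions of those two lemmas.
\end{rmk}

\end{document}
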